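# Spin-exchange quantum simulator for the full SU(N) Kogut–Susskind theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin exchange can enforce a non-Abelian Gauss's law, and weak tunneling then generates gauge-invariant dynamics. We prove that a simulator of this kind can reproduce the untruncated $\mathrm{SU}(N)$ Kogut–Susskind Hamiltonian with dynamical fermions, for every $N$, spatial dimension and bare coupling. The simulator has only one- and two-body terms and needs no mediator particles. With $M$ rishon flavors, local observables are correct up to an error of order $M^{-1/2}$ times logarithms, independently of the volume. At finite $M$ we obtain the effective Hamiltonian explicitly, including for the $\mathrm{SU}(2)$ model with one rishon per link. Switching the tunneling smoothly makes the final gauge violation smaller than any power of the tunneling strength.

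***Introduction.—*** The Kogut–Susskind (KS) Hamiltonian [1] is the standard starting point for the real-time dynamics of quarks and gluons. Three features make it hard to build in an analog simulator: its local constraints do not commute, its magnetic term couples four links, and each link has an infinite-dimensional Hilbert space.

Digital algorithms handle all three with controlled errors [2]. Analog proposals for non-Abelian groups have mostly targeted quantum link models [3] with small link spaces [4–6], or strong-coupling and low-flux approximations [7]. A recent cold-atom experiment realizes a truncated $\mathrm{SU}(2)$ chain [8]. General perturbative gadgets [9] can reduce truncated models to two-body couplings, but they need mediators and couplings designed term by term.

Halimeh, Homeier, Bohrdt and Grusdt [10] proposed a simpler architecture. Heisenberg and Hubbard interactions bind the particles at each vertex into a color singlet, and ordinary tunneling supplies the dynamics. They identified the allowed processes and extracted effective Hamiltonians numerically on small clusters. These Hamiltonians were not matched to a prescribed gauge theory, and the gauge violation saturates at second order in the tunneling, as in other energy-penalty schemes [11].

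Here we show that this architecture, supplemented by two-body terms within each link, converges to the KS theory itself. This includes lattice QCD in $3+1$D. The error bounds are uniform in the volume. To our knowledge, no such convergence has been proved for a rishon-based analog simulator of a non-Abelian theory.

Several ingredients have precedents. For $\mathrm{U}(1)$, plaquette terms have been derived from a Gauss-law penalty in Refs. [12,13]. Inducing them through heavy charges is an older idea [14]. Schlittgen and Wiese used many rishon flavors and coherent states to recover Yang–Mills theory semiclassically [15], starting from a model that already has plaquette and determinant terms and an extra dimension. Counterterms are standard in gadgets [9], and our normal form adapts Refs. [16,17]. Trivedi and Cirac [18] proved volume-independent bounds for perturbative simulators whose lower-order terms vanish identically. Ours vanish only in the physical sector, which is why we use a smooth pulse.

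***Spin-exchange simulator.—*** Consider a box in $\mathbb Z^d$, or a torus with all sides at least 5. Vertex $r$ carries fermionic matter $\psi_r^\alpha$, with $\alpha=1,\dots,N$. Each oriented link $\ell=(r,r')$ is a double well holding fermionic rishons $c^{\alpha j}_{r\ell}$ and $c^{\alpha j}_{r'\ell}$, with flavors $j=1,\dots,M$.

Let $\mathbf T$ be the generators, with $\operatorname{tr}T^aT^b=\delta^{ab}/2$. The color spins are $\mathbf S_{r\ell}=\sum_jc^{j\dagger}_{r\ell}\mathbf Tc^j_{r\ell}$ and $\mathbf S_{r0}=\psi_r^\dagger\mathbf T\psi_r$. The protection term of Ref. [10] is

$$H_J=\frac J2\sum_r\mathbf G_r^2,\qquad \mathbf G_r=\mathbf S_{r0}+\sum_{\ell\ni r}\mathbf S_{r\ell}.\tag{1}$$

Its kernel is the physical sector, with projector $P$. Two fundamental charges at different vertices cost $\Delta=J(N^2-1)/2N$, and we set $\Delta=1$.

The link matrix and the tunneling operator are

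$$W_\ell^{\alpha\beta}=\frac2M\sum_jc^{\beta j\dagger}_{r'\ell}c^{\alpha j}_{r\ell},\qquad v_\ell=\operatorname{tr}W_\ell+\mathrm{H.c.}\tag{2}$$

Traces run over color, and $(W^\dagger)^{\alpha\beta}=(W^{\beta\alpha})^\dagger$. Gauge transformations act as $\psi_r\to g_r\psi_r$ and $W_\ell\to g_rW_\ell g_{r'}^{-1}$.

For $N=2$ we replace $W^{\alpha\beta}$ by $\frac12[W^{\alpha\beta}+\varepsilon^{\alpha\gamma}\varepsilon^{\beta\delta}(W^{\gamma\delta})^\dagger]$, with $\varepsilon^{\alpha\beta}$ the antisymmetric symbol. This preserves both $v_\ell$ and the transformation law. We set $\nu=1$ for $N=2$ and $\nu=1/N$ for $N\ge3$.

The simulator Hamiltonian is

$$H(\lambda)=H_J+\lambda V_1+\lambda^2V_2+\lambda^3V_3+\lambda^4V_4,\tag{3}$$

$$\begin{aligned}
V_1&=-\sum_\ell v_\ell,\\
V_2&=\sum_\ell w_\ell,\qquad w_\ell=\tfrac12v_\ell^2+\tfrac\nu2\operatorname{tr}(W_\ell W_\ell^\dagger+W_\ell^\dagger W_\ell),\\
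V_3&=-\frac1{2\nu}\sum_\ell(\kappa_\ell\psi_r^\dagger\psi_{r'}+\mathrm{H.c.}),\\
V_4&=a\sum_\ell E_\ell^2+\sum_rm_r\psi_r^\dagger\psi_r,\qquad E_\ell^2=\tfrac12(\mathbf S_{r\ell}^2+\mathbf S_{r'\ell}^2).
\end{aligned}\tag{4}$$

Here $V_1$ and $V_3$ are the rishon and matter tunneling of Ref. [10]. The counterterm $V_2$ acts within single double wells, and $V_4$ is on-site. Every term is at most two-body.

Choose a smooth real function $f$ supported in $[0,\sigma_*]$, with $|f|\le1$. During the laboratory time $0\le s\le\sigma_*/\epsilon^4$ we apply the single pulse

$$\lambda(s)=\epsilon f(\epsilon^4s),\qquad\tau=\int f(\sigma)^4\,d\sigma.\tag{5}$$

The simulated time will be $\tau$. Expectation values at the end of the pulse are written $\langle\cdot\rangle_{\rm sim}$.

***Effective lattice gauge theory.—*** The target has link space $L^2(\mathrm{SU}(N))$, link matrices $U_\ell$, Casimir operators $E_\ell^2$, and Hamiltonian

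$$H_{\rm KS}=a\sum_\ell E_\ell^2+\sum_rm_r\psi_r^\dagger\psi_r-\sum_\ell(\kappa_\ell\psi_r^\dagger U_\ell\psi_{r'}+\mathrm{H.c.})-b\sum_\square(\operatorname{tr}U_\square+\mathrm{H.c.}).\tag{6}$$

Here $U_\square$ is the oriented product around a plaquette. We fix the unit of simulated time by $b=20\nu^3$. Since $a$, $m_r$ and the complex $\kappa_\ell$ are free, every bare coupling and staggered-fermion mass is available.

Let $H_{\rm KS}[W]$ be Eq. (6) with the rishon operators $W_\ell$ and $E_\ell^2$ inserted. Define

$$H_M=H_{\rm KS}[W]+X,\tag{7}$$

$$X=\sum_{\ell\sim\ell'}P_Z\big[v_\ell w_{\ell'}v_\ell-q_\ell R_Zq_{\ell'}-2(1-\delta_{\ell\ell'})\,v_\ell v_{\ell'}R_Zv_\ell v_{\ell'}\big]P_Z,\tag{8}$$

where $q_\ell=v_\ell^2-w_\ell$. The sum runs over ordered pairs of links that are equal or share a vertex, and $Z$ is their set of endpoints. The operator $P_Z$ projects onto singlets at these vertices. The operator $R_Z$ is the inverse of $\frac J2\sum_{r\in Z}\mathbf G_r^2$, taken to be zero on its kernel.

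Constants $C$ may depend on $N$, $d$, bounds on the couplings and on derivatives of $f$, and the norm and support size of the observable. They never depend on the volume, $M$, $\epsilon$ or $\sigma_*$.

**Theorem 1.** *Let $\epsilon^2M\le1$. Start from any physical state $\Psi$, with any rishon filling. For every local observable $O$ of even fermion parity,*

$$\big|\langle O\rangle_{\rm sim}-\langle\Psi|e^{iH_M\tau}Oe^{-iH_M\tau}|\Psi\rangle\big|\le C(1+\sigma_*)^{d+1}(\epsilon+\epsilon^2M).\tag{9}$$

*For every vertex $r$ and every positive integer $n$,*

$$\langle\mathbf G_r^2\rangle_{\rm sim}\le C_n(1+\sigma_*)^{d+1}\epsilon^n.\tag{10}$$

Appendices A and B give the proof. Charges are present virtually during the pulse, and Eq. (10) says that they disappear again before readout.

A heuristic estimate, not used in the proofs, shows why this matters at large scale. A sudden quench creates real charges at density $\epsilon^2$. They hop at rate $\epsilon$, so they cross a given link at rate $\epsilon^3$, which exceeds the plaquette rate $\epsilon^4$. A small violation plateau therefore need not imply correct magnetic dynamics.

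***One-rishon models: closed form.—*** Take $N=2$, $M=1$, $m_r=0$ and one rishon per link. Then $V_2$ and $V_4$ are constants. Equation (3) becomes the Hamiltonian of Ref. [10] on a hypercubic lattice with fermionic matter. Its tunneling amplitudes are $t=2\lambda\Delta$ and $t_m=\lambda^3\kappa\Delta/2$, for uniform real $\kappa$.

Appendix C evaluates $X$. On physical states, with units restored and a constant dropped, the effective Hamiltonian is

$$-\frac{80\,t^4}{27J^3}\sum_\square(\operatorname{tr}W_\square+\mathrm{H.c.})-\frac{4\,t\,t_m}{3J}\sum_\ell(\psi_r^\dagger W_\ell\psi_{r'}+\mathrm{H.c.})+\frac{512\,t^4}{189J^3}\sum_r\mathbf S_{r0}^2.\tag{11}$$

The last term is an on-site matter interaction. It is absent without matter, and otherwise it can be cancelled by adding its negative to $\lambda^4V_4$, which does not affect the proof. The simulator then realizes the standard $\mathrm{SU}(2)$ quantum link model [19] with no competing interaction. The error is $O(t/J)$ at any volume.

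***Multi-rishon-per-link models: the Kogut–Susskind limit.—*** Now let $M\ge4$ be even, and place $N$ rishons of each flavor on each link. For $u\in\mathrm{SU}(N)$ define

$$|u\rangle=\prod_{j=1}^M\prod_{\beta=1}^N\frac{c^{\beta j\dagger}_{r'\ell}+\sum_\alpha c^{\alpha j\dagger}_{r\ell}u^{\alpha\beta}}{\sqrt2}\,|0\rangle,\qquad B\phi=z^{-1/2}\!\int\!du\,\phi(u)|u\rangle.\tag{12}$$

Here $du$ is the normalized Haar measure and $z=\int du\,\langle\mathbb 1|u\rangle$. The map $B$ sends KS wave functions to rishon states.

**Lemma 1.** *The map $B$ intertwines the gauge transformations at both ends of the link. Moreover,*

$$0\le1-B^\dagger B\le\frac CME^2,\qquad\|W^{\alpha\beta}B-BU^{\alpha\beta}\|\le\frac C{\sqrt M}.\tag{13}$$

*The second bound also holds for $W^\dagger$ and $U^\dagger$.*

The proof is in Appendix D. The second bound is in operator norm, so it needs no flux cutoff.

Fix $\Lambda\ge0$. For large $M$, the map $\Phi=B(B^\dagger B)^{-1/2}$ is a gauge-covariant isometry on the subspace $E^2\le\Lambda$. We use it to encode initial states. For example, the strong-coupling vacuum becomes a product over links. Each factor is the color-singlet projection of the state with all bonding orbitals filled.

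**Theorem 2.** *Let $\phi$ be a gauge-invariant KS state with $E_\ell^2\le\Lambda$ on every link, and start the simulator in $\Psi=(\bigotimes_\ell\Phi)\phi$. Let $O$ be a fixed even local polynomial in link matrices, their adjoints, matter fields and bounded functions of the $E_\ell^2$. Let $O[W]$ be the same expression in rishon operators. For even $M\ge M_0(N,\Lambda)$ and $\epsilon^2M\le1$,*

$$\big|\langle O[W]\rangle_{\rm sim}-\langle\phi|e^{iH_{\rm KS}\tau}Oe^{-iH_{\rm KS}\tau}|\phi\rangle\big|\le C(1+\sigma_*)^{d+1}\Big[\epsilon+\epsilon^2M+\frac{(\ln M)^d}{\sqrt M}\Big],\tag{14}$$

*where $C$ also depends on $\Lambda$ and on the polynomial.*

Appendix E gives the proof. The bound $\Lambda$ restricts only the initial state, and the target evolution is untruncated. The observables include Wilson loops, meson strings and electric-flux probabilities.

The unwanted term $X$ drops out for a geometric reason. For commuting unitary links, each of its terms multiplies a physical state by a gauge-invariant function of at most two links. Two links contain no loop, so this function is constant.

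The choice $\epsilon=M^{-3/4}$ gives error $O((\ln M)^d/\sqrt M)$. At fixed simulated time, accuracy $\delta$ thus requires $O(\delta^{-2})$ flavors and a laboratory time $O(\delta^{-6}/J)$, up to logarithms.

***Summary and outlook.—*** Spin exchange, tunneling and two-body terms within links suffice to simulate the full $\mathrm{SU}(N)$ KS theory with fermions. The number of particles per link and the run time are polynomial in the inverse accuracy and independent of the volume. For the one-rishon $\mathrm{SU}(2)$ model, the effective Hamiltonian is Eq. (11), and a smooth pulse replaces the quadratic violation plateau by Eq. (10).

These results concern the ideal Hamiltonian (3) at fixed lattice spacing. We have not optimized the constants, included decoherence, or designed hardware for large $M$. Implementing $V_2$ and preparing the single-link states are the next practical questions.

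## Appendix A: Gauge protection with a smooth pulse

*Locality.—* Group each rishon well with its adjacent vertex. Then $H_J$ and $V_4$ are sums of on-site terms. For a sum $A=\sum_ZA_Z$ of even operators on connected vertex sets, define

$$\|A\|_{\rm loc}=\max_r\sum_{Z\ni r}\|A_Z\|.$$

If the terms of $A$ and $A'$ involve at most $k$ and $k'$ vertices, counting overlapping pairs gives

$$\|[A,A']\|_{\rm loc}\le2(k+k')\|A\|_{\rm loc}\|A'\|_{\rm loc}.\tag{A1}$$

We use the following Lieb–Robinson bound [20]. Suppose an even, possibly time-dependent Hamiltonian consists of arbitrary on-site terms and a finite-range part of local norm at most $\gamma$. If the even operator $O$ is supported on $Z$ and $O'$ is supported on $Z'$, then after a time $s$

$$\|[O(s),O']\|\le C|Z|\,\|O\|\|O'\|\,e^{C\gamma s-\operatorname{dist}(Z,Z')}.$$

The on-site terms may be unbounded, since they are removed in the interaction picture.

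By Duhamel's formula, a perturbation changes $O(s)$ by at most the time integral of its commutator with the unperturbed evolved observable. Assign each perturbing term to its vertex nearest to $Z$, and sum over vertices. This has two consequences.

1. Adding any perturbation of local norm $\eta$ changes $O(s)$ by at most
$$C\|O\|\,\eta s(1+\gamma s)^d.\tag{A2}$$
2. Deleting the interaction terms not contained within distance $L$ of $Z$ changes $O(s)$ by at most
$$C\|O\|\,\gamma s\,e^{C\gamma s-L/2}.\tag{A3}$$

*Normal form.—* The eigenvalues of $\mathbf G_r^2$ lie in $\mathbb Z/2N$. Hence $A(s)=e^{iH_Js}Ae^{-iH_Js}$ has period $s_0=4\pi(N^2-1)$. Define

$$\mathcal DA=\frac1{s_0}\int_0^{s_0}A(s)\,ds,\qquad\mathcal IA=\frac i{s_0}\int_0^{s_0}\Big(s-\frac{s_0}2\Big)A(s)\,ds.$$

Both maps preserve supports and are bounded independently of $M$. Evaluating them on eigenoperators of $[H_J,\cdot\,]$ gives

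$$[H_J,\mathcal DA]=0,\qquad[H_J,\mathcal IA]=A-\mathcal DA,\qquad\mathcal D\mathcal I=0.$$

Set $\sigma=\epsilon^4s$ and fix an integer $p\ge5$. Rotate the state by $e^\Theta$, where $\Theta=\sum_{n=1}^p\epsilon^n\Theta_n(\sigma)$. The new Hamiltonian is

$$\tilde H=H+\sum_{k\ge0}\frac{\operatorname{ad}_\Theta^k}{(k+1)!}\big([\Theta,H]+i\epsilon^4\partial_\sigma\Theta\big).\tag{A4}$$

The coefficient of $\epsilon^n$ is $[\Theta_n,H_J]+Y_n$, where $Y_n$ is Hermitian and involves only $\Theta_1,\dots,\Theta_{n-1}$. We choose the anti-Hermitian operator $\Theta_n=\mathcal IY_n$ and set $D_n=\mathcal DY_n$. Then

$$\tilde H=K+H_{\rm rem},\qquad K=H_J+\sum_{n=1}^p\epsilon^nD_n,\qquad[D_n,H_J]=0,\tag{A5}$$

where $H_{\rm rem}$ collects all orders above $p$. Each $\Theta_n$ and $D_n$ has finite range. Every term of $\Theta$ contains $f$ or one of its derivatives, so $\Theta=0$ at both ends of the pulse.

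*Dependence on $M$.—* Since $\|W^{\alpha\beta}\|\le2$, the local norms of $V_1,V_2,V_3$ are bounded uniformly in $M$. The term $H_J$ enters the commutators only through $[\Theta_n,H_J]=D_n-Y_n$.

Because $V_4$ commutes with $H_J$, it appears outside a commutator only in $D_4$. Elsewhere it enters through the derivation $\operatorname{ad}_{V_4}$. This derivation commutes with $\mathcal D$, $\mathcal I$ and $\partial_\sigma$, so it can be moved onto the factors $V_1,V_2,V_3$.

For the spin of a rishon well, $[\mathbf S^2,W]=\sum_a\{S^a,[S^a,W]\}$. Here $[S^a,W]$ is linear in $W$, $\|S^a\|\le CM$, and $[S^a,V_4]=0$. Induction gives $\|\operatorname{ad}_{V_4}^kV_i\|_{\rm loc}\le C_kM^k$ for $i\le3$.

Each $\operatorname{ad}_{V_4}$ uses four powers of $\epsilon$, and at least one other factor is present. Therefore

$$\|\Theta_n\|_{\rm loc},\ \|\partial_\sigma\Theta_n\|_{\rm loc},\ \|Y_n-\delta_{n4}f^4V_4\|_{\rm loc}\le CM^{\lfloor(n-1)/4\rfloor}.\tag{A6}$$

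At fifth order, the only term containing $V_4$ is $f^4[\Theta_1,V_4]$. It is annihilated by $\mathcal D$, because $\mathcal D\Theta_1=0$. Thus $\|D_5\|_{\rm loc}\le C$. For $\epsilon^2M\le1$ it follows that

$$\Big\|\sum_{n=5}^p\epsilon^nD_n\Big\|_{\rm loc}\le C\epsilon^4(\epsilon+\epsilon^2M).\tag{A7}$$

The terms with $k\le p$ in Eq. (A4) contribute finitely many monomials to $H_{\rm rem}$. One of order $n$ has local norm at most $C\epsilon^nM^{n/4}\le C\epsilon^{n/2}$. For $k>p$, iterating Eq. (A1) produces a factor $C^kk!$, so the $k$th term is at most $(C\sqrt\epsilon)^{k+1}$. For $\epsilon$ below a constant, we obtain

$$\|H_{\rm rem}\|_{\rm loc}\le C\epsilon^{(p+1)/2}.$$

For larger $\epsilon$, $M$ is bounded and Theorem 1 holds by enlarging the constants.

*Gauge violation.—* Apart from on-site terms, $K$ has local norm $O(\epsilon)$. By Eq. (A2), dropping $H_{\rm rem}$ changes a final expectation value by at most

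$$C\|O\|(1+\sigma_*)^{d+1}\epsilon^{(p+1)/2-4-3d}.\tag{A8}$$

Evolution under $K$ preserves the physical sector exactly. Since $\|\mathbf G_r^2\|\le CM^2\le C\epsilon^{-4}$ and $p$ is arbitrary, Eq. (10) follows.

## Appendix B: Effective gauge theory

*Reduction to a resolvent expansion.—* Time derivatives first enter Eq. (A4) at fifth order. Through fourth order we may therefore treat $\lambda$ as constant and work with formal power series.

Put $V=H-H_J$, $Q=1-P$, $\Omega=e^{-\Theta}P$ and $h=\sum_{n\le4}\epsilon^nD_nP$. Then $H\Omega=\Omega h+O(\lambda^5)$. Solving the $Q$ component for $Q\Omega$ and substituting it into the $P$ component gives

$$F\,P\Omega=\big[P\Omega-PV(QHQ)^{-1}Q\Omega\big]h+O(\lambda^5),$$

$$F=\sum_{k\ge0}(-1)^kPV(RV)^kP=\sum_n\lambda^nF_n,\qquad R=Q/H_J.$$

Both $P\Omega$ and the bracket equal $P+O(\lambda)$. Hence, if $F_1=F_2=F_3=0$, then $h=\lambda^4F_4$.

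*Gauge averages.—* Let $\overline A$ be the average of $A$ over all gauge transformations, so that $PAP=\overline AP$. Schur orthogonality gives

$$\int dg\,\operatorname{tr}(Ag^{-1})\operatorname{tr}(gA')=\frac1N\operatorname{tr}(AA').$$

For $N\ge3$ we also use $\int dg\,g\otimes g=0$. For $N=2$ we instead use $v=2\operatorname{tr}W=2\operatorname{tr}W^\dagger$. In both cases,

$$\begin{aligned}
\overline{v_\ell^2}&=\nu\operatorname{tr}(W_\ell W_\ell^\dagger+W_\ell^\dagger W_\ell),\\
\overline{v_\ell\,\psi_r^\dagger\psi_{r'}}&=\nu\,\psi_r^\dagger W_\ell\psi_{r'},\\
\overline{\textstyle\prod_{\ell\in\square}v_\ell}&=\nu^3(\operatorname{tr}W_\square+\mathrm{H.c.}).
\end{aligned}\tag{B1}$$

In the last line, three integrations join the four traces and the fourth is trivial. The first line shows that $w_\ell=\frac12(v_\ell^2+\overline{v_\ell^2})$ and $\overline{q_\ell}=0$.

A tunneling event turns the singlets at both ends of its link into fundamental or antifundamental charges. This yields two rules.

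- **(a)** $RV_1P=V_1P$, since the pair has energy 1.
- **(b)** A product between two projectors $P$ vanishes if some vertex is touched by one tunneling factor and by no other link term. Insertions of $R$ do not affect this rule.

*Orders one to three.—* Rule (b) gives $F_1=0$ and $PV_3P=0$. The lattice has no triangles, so only single-link products survive at orders two and three. Thus

$$F_2=\sum_\ell P(w_\ell-v_\ell^2)P=0,\qquad F_3=\sum_\ell P(v_\ell w_\ell+w_\ell v_\ell-v_\ell^3)P=0.$$

The second equality uses $Pv_\ell\overline{v_\ell^2}P=Pv_\ell P\,\overline{v_\ell^2}=0$ and its adjoint.

*Order four.—* Rule (a) gives

$$F_4=P\big[V_4-\{V_1,V_3\}+V_1V_2V_1-(V_1^2-V_2)R(V_1^2-V_2)\big]P.\tag{B2}$$

By rule (b) and Eq. (B1), the anticommutator is the gauge–matter term of $H_{\rm KS}[W]$. Next write

$$V_1^2-V_2=2\sum_{\{\ell,\ell'\}}v_\ell v_{\ell'}+\sum_\ell q_\ell,$$

where the first sum runs over unordered pairs of distinct links.

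By rule (b), a product of $v_\ell$ and $v_{\ell'}$, with $\ell\ne\ell'$, and further factors on one link can survive only if the three links form a triangle, or if those factors include additional tunneling on both $\ell$ and $\ell'$. Neither is possible. The last two terms of Eq. (B2) therefore contain only the products

$$v_\ell w_{\ell'}v_\ell,\qquad q_\ell Rq_{\ell'},\qquad v_\ell v_{\ell'}Rv_\ell v_{\ell'},$$

together with products of four distinct links around a plaquette. There are three cases.

1. *Disjoint links $\ell,\ell'$.* The products $q_\ell Rq_{\ell'}$ vanish because $\overline{q_\ell}=0$. The state $v_\ell v_{\ell'}P$ has energy 2, so the last term of Eq. (B2) contributes $-2\,\overline{v_\ell^2}\;\overline{v_{\ell'}^2}P$. This cancels $P(v_\ell w_{\ell'}v_\ell+v_{\ell'}w_\ell v_{\ell'})P$.
2. *Equal or adjacent links.* All vertices outside $Z$ remain singlets, so $R$ may be replaced by $R_Z$. These terms sum to $XP$.
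3. *Plaquettes.* There are six choices for the pair that acts first. In four of them the links are adjacent. Their common vertex is not touched again and must be a singlet, so the intermediate energy is 1. In the other two the links are opposite and the energy is 2. The coefficient of $\overline{\prod v_\ell}$ is $-4(4+2\cdot\frac12)=-20$, which gives $b=20\nu^3$.

Hence $F_4=H_MP$.

*Proof of Eq. (9).—* On the physical sector, and in the time variable $\sigma$, the evolution under $K$ is generated by

$$f(\sigma)^4H_M+\sum_{n=5}^p\epsilon^{n-4}D_n.$$

Both parts commute with $P$, so we may use this operator on the full Hilbert space. The first part alone generates $e^{-iH_M\tau}$. Moreover, $H_M-V_4$ has finite range and a local norm bounded uniformly in $M$. Equations (A2) and (A7) bound the effect of the second part by the right-hand side of Eq. (9). Taking $p$ large in Eq. (A8) completes the proof. ∎

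## Appendix C: One-rishon model

With one rishon, a link has a position qubit and a spin. The operator $v_\ell/2$ flips the position. Hence $v_\ell^2=w_\ell=4$ and $q_\ell=0$, so only the last term of Eq. (8) is nonconstant.

Let $\ell\ne\ell'$ meet at $r$. After both rishons tunnel, the far endpoints have spin $1/2$ and $r$ has spin 0 or 1. The total energies are 1 and $7/3$. On these states $R_Z=\frac37+\frac47P_r$, where $P_r$ is the singlet projector at $r$. We claim that

$$Pv_\ell v_{\ell'}P_rv_\ell v_{\ell'}P=16\big(\tfrac14-\mathbf S_{r\ell}\cdot\mathbf S_{r\ell'}\big)P.\tag{C1}$$

The left-hand side conserves both positions, so we check it for each initial configuration.

- If both rishons start at $r$, they leave a singlet behind exactly when they form a singlet themselves. The bracket is the projector for this event.
- Otherwise $\mathbf S_{r\ell}\cdot\mathbf S_{r\ell'}=0$. The projectors at the far endpoints average each arriving spin over rotations. One such spin forms a singlet with the remaining spin $1/2$ with probability $1/4$. Two arriving spins form a singlet with the same probability.

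This proves Eq. (C1). Each unordered pair thus contributes $\frac{256}7\mathbf S_{r\ell}\cdot\mathbf S_{r\ell'}$ to $X$, plus a constant. Gauss's law gives

$$\sum_{\{\ell,\ell'\}}\mathbf S_{r\ell}\cdot\mathbf S_{r\ell'}\,P=\big(\tfrac12\mathbf S_{r0}^2-\tfrac38n_r\big)P,$$

where $n_r$ counts the rishons at $r$. Since $\sum_rn_r$ is fixed, $X=\frac{128}7\sum_r\mathbf S_{r0}^2+\text{const}$ on physical states. Substituting $\Delta=3J/4$ and $\lambda=t/2\Delta$ in $\Delta\lambda^4H_M$ gives Eq. (11).

## Appendix D: Multi-rishon model: Link encoding

We prove Lemma 1. For each flavor, $|u\rangle$ is the Slater determinant of the columns of $2^{-1/2}\binom u{\mathbb 1}$. A gauge transformation $(g,g')$ maps it to $|gug'^{-1}\rangle$, because $\det g'=1$. This proves covariance, and with it $E^2B=BE^2$. The Slater form also gives

$$\langle u|W^{\alpha\beta}|u\rangle=u^{\alpha\beta},\qquad\langle u|u'\rangle=k(u^{-1}u')^M,\qquad k(u)=\det\frac{\mathbb 1+u}2.$$

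For $N=2$, the first identity also uses $\varepsilon u^*\varepsilon^T=u$.

*Concentration.—* On $\mathrm{SU}(N)$ we have $k(u)^*=k(u^{-1})=k(u)$. Since $M$ is even, $d\mu=z^{-1}k^Mdu$ is a probability measure invariant under inversion.

Let $|u|$ be the Hilbert–Schmidt distance of $u$ from $\mathbb 1$. In terms of the eigenangles, $k^2=\prod_i[1-\sin^2(\theta_i/2)]$ and $|u|^2=4\sum_i\sin^2(\theta_i/2)$. Hence

$$1-|u|^2/4\le k(u)^2\le e^{-|u|^2/4}.$$

A small ball of radius $x$ has Haar measure comparable to $x^{N^2-1}$. The lower bound on $k^2$ therefore gives $z\ge M^{-(N^2-1)/2}/C$. The upper bound then gives

$$z^{-1}\!\int du\,|k|^{M-2}\le C,\qquad z^{-1}\!\int du\,|u|^2|k|^{M-2}\le\frac CM.\tag{D1}$$

*First bound.—* We have $(B^\dagger B\phi)(u)=\int d\mu(u')\,\phi(uu')$. This is an average of unitary translations, so $B^\dagger B\le1$.

Write $u'=e^{i\boldsymbol\theta\cdot\mathbf T}$ with $|\boldsymbol\theta|\le C|u'|$. The corresponding translation is $e^{i\boldsymbol\theta\cdot\mathbf E}$, where $\mathbf E^2=E^2$. Inversion symmetry and Eq. (D1) give

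$$1-B^\dagger B=\int d\mu\,[1-\cos(\boldsymbol\theta\cdot\mathbf E)]\le\tfrac12E^2\!\int d\mu\,|\boldsymbol\theta|^2\le\frac CME^2.$$

*Second bound.—* Let $A=M^{-1}\sum_jA_j$ be an entry of $W$ or $W^\dagger$, where $A_j$ acts on flavor $j$. Let $A(u)=\langle u|A|u\rangle$, and set $T=AB-BA(U)$. The integral kernel of $T^\dagger T$ is

$$z^{-1}\langle u|[A-A(u)]^\dagger[A-A(u')]|u'\rangle.$$

Expand the matrix element in two flavor indices, and evaluate $k$ at $u^{-1}u'$. Equal indices contribute at most $C|k|^{M-1}/M$ in total.

Unequal indices give $k^{M-2}$ times two single-flavor matrix elements. Each of these is smooth and vanishes at $u=u'$. Their total is therefore at most $C|u^{-1}u'|^2|k|^{M-2}$.

By Eq. (D1), the modulus of the kernel integrates to at most $C/M$ in either variable. The Schur test gives $\|T\|^2\le C/M$. ∎

## Appendix E: Multi-rishon model: Convergence of the dynamics

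By Theorem 1, it suffices to compare the evolutions under $H_M$ and $H_{\rm KS}$.

*Localization.—* In the KS theory, assign each link to its starting vertex. In both theories the electric and mass terms are then on-site, and the remaining terms have uniformly bounded local norm.

Keep all electric and mass terms, and keep the other terms only within distance $L$ of the observable. Call the results $H_M^L$ and $H_{\rm KS}^L$. By Eq. (A3), the choice $L=C(1+\tau)+\ln M$ changes either expectation value by at most $CM^{-1/2}$.

Let $\mathcal L$ be the set of $O(L^d)$ links touching this region. Define a contraction $\mathbf B$ that acts as $B$ on these links, as $\Phi$ on all other links, and as the identity on matter. Encoded links have even fermion parity, so no signs arise. Outside $\mathcal L$, the Hamiltonian $H_{\rm KS}^L$ conserves each $E_\ell^2$, so $\Phi$ remains defined and isometric there.

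Lemma 1 gives $\|\Phi-B\|\le C\Lambda/M$ on the subspace $E^2\le\Lambda$. Therefore

$$\|\Psi-\mathbf B\phi\|\le CL^d/M.\tag{E1}$$

*Intertwining.—* The map $\mathbf B$ exactly intertwines the electric and mass terms and all functions of the $\mathbf G_r^2$. Every other term of $H_M^L$ is a finite sum of products of matter fields, entries of $W$ and $W^\dagger$, and the bounded operators $P_Z$ and $R_Z$.

Move $\mathbf B$ through such a product one factor at a time. By Lemma 1, this replaces $W$ by $U$ with an operator-norm error of at most $CM^{-1/2}$.

Now let $x[U]$ be a term of Eq. (8) after this replacement, and let $\chi$ be a gauge-invariant KS state. For any polynomial $y(U_\ell,U_{\ell'})$ in the link entries and their conjugates,

$$\mathbf G_r(y\chi)=(\mathbf G_ry)\chi.$$

Thus $P_Z$ and $R_Z$ act on the multiplier $y$ alone, and they keep it a function of the same links. It follows that $x[U]\chi=y_x\chi$, where $y_x$ is independent of $\chi$ and is gauge invariant because of the final $P_Z$.

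A gauge transformation can set $U_\ell=U_{\ell'}=\mathbb 1$, so $y_x$ is a constant. Summing over terms, there is a real number $e$ such that

$$\big\|[H_M^L\mathbf B-\mathbf B(H_{\rm KS}^L+e)]\chi\big\|\le CL^dM^{-1/2}\|\chi\|.$$

The state $\phi_\tau=e^{-iH_{\rm KS}^L\tau}\phi$ is gauge invariant at all times. Duhamel's formula and Eq. (E1) give

$$\big\|e^{-iH_M^L\tau}\Psi-e^{-ie\tau}\mathbf B\phi_\tau\big\|\le C(1+\tau)L^dM^{-1/2}.\tag{E2}$$

*Observables.—* The same factor-by-factor argument gives $\|O[W]\mathbf B-\mathbf BO\|\le CM^{-1/2}$. It remains to remove $\mathbf B^\dagger\mathbf B$ from $\langle\phi_\tau|\mathbf B^\dagger\mathbf B\,O|\phi_\tau\rangle$.

Let $h_\ell$ be the sum of the retained hopping and plaquette terms that contain $\ell$. Each $[h_\ell,E_\ell^a]$ is bounded, so

$$\frac d{d\tau}\langle E_\ell^2\rangle=i\sum_a\big\langle\{E_\ell^a,[h_\ell,E_\ell^a]\}\big\rangle\le C\langle E_\ell^2\rangle^{1/2}.$$

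Hence $\langle E_\ell^2\rangle\le C(1+\tau)^2$ in the state $\phi_\tau$. The operators $B_\ell^\dagger B_\ell$ are commuting positive contractions, so Lemma 1 gives

$$\|(1-\mathbf B^\dagger\mathbf B)\phi_\tau\|^2\le\sum_{\ell\in\mathcal L}\langle1-B_\ell^\dagger B_\ell\rangle\le CL^d(1+\tau)^2/M.\tag{E3}$$

By Eqs. (E2) and (E3), the expectation values under $H_M$ and $H_{\rm KS}$ differ by at most

$$C(1+\tau)L^dM^{-1/2}\le C(1+\tau)^{d+1}(\ln M)^dM^{-1/2}.$$

Since $\tau\le\sigma_*$, adding Eq. (9) proves Theorem 2. ∎

## References

[1] J. Kogut and L. Susskind, Phys. Rev. D **11**, 395 (1975).

[2] T. Byrnes and Y. Yamamoto, Phys. Rev. A **73**, 022328 (2006); Y. Tong, V. V. Albert, J. R. McClean, J. Preskill, and Y. Su, Quantum **6**, 816 (2022).

[3] R. Brower, S. Chandrasekharan, and U.-J. Wiese, Phys. Rev. D **60**, 094502 (1999).

[4] D. Banerjee *et al.*, Phys. Rev. Lett. **110**, 125303 (2013).

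[5] F. M. Surace, P. Fromholz, F. Scazza, and M. Dalmonte, Quantum **8**, 1359 (2024).

[6] G. De Paciani, L. Homeier, J. C. Halimeh, M. Aidelsburger, and F. Grusdt, arXiv:2506.14747.

[7] E. Zohar, J. I. Cirac, and B. Reznik, Phys. Rev. Lett. **110**, 125304 (2013); Phys. Rev. A **88**, 023617 (2013).

[8] T.-Y. Wang *et al.*, arXiv:2611.31888.

[9] S. Bravyi, D. P. DiVincenzo, D. Loss, and B. M. Terhal, Phys. Rev. Lett. **101**, 070503 (2008); T. S. Cubitt, A. Montanaro, and S. Piddock, Proc. Natl. Acad. Sci. USA **115**, 9497 (2018); D. Harley and M. Christandl, arXiv:2605.11285.

[10] J. C. Halimeh, L. Homeier, A. Bohrdt, and F. Grusdt, PRX Quantum **5**, 030358 (2024), arXiv:2305.06373.

[11] J. C. Halimeh, H. Lang, and P. Hauke, arXiv:2106.09032; M. Van Damme, H. Lang, P. Hauke, and J. C. Halimeh, arXiv:2104.07040.

[12] E. Zohar and B. Reznik, Phys. Rev. Lett. **107**, 275301 (2011).

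[13] J. M. Alcaine-Cuervo, S. Pradhan, E. Rico, Z. Shi, and C. M. Wilson, arXiv:2601.23150.

[14] D. Förster, H. B. Nielsen, and M. Ninomiya, Phys. Lett. B **94**, 135 (1980); M. Bander, Phys. Lett. B **126**, 463 (1983).

[15] B. Schlittgen and U.-J. Wiese, Phys. Rev. D **63**, 085007 (2001); O. Bär, R. Brower, B. Schlittgen, and U.-J. Wiese, arXiv:hep-lat/0110148.

[16] D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[17] S. Bachmann, W. De Roeck, and M. Fraas, Commun. Math. Phys. **361**, 997 (2018).

[18] R. Trivedi and J. I. Cirac, arXiv:2509.17579.

[19] D. Horn, Phys. Lett. B **100**, 149 (1981); P. Orland and D. Rohrlich, Nucl. Phys. B **338**, 647 (1990); S. Chandrasekharan and U.-J. Wiese, Nucl. Phys. B **492**, 455 (1997).

[20] B. Nachtergaele, R. Sims, and A. Young, Contemp. Math. **717**, 93 (2018); J. Math. Phys. **60**, 061101 (2019).
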